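\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=28mm,vmargin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainresult}{Theorem}
\renewcommand{\themainresult}{\Alph{mainresult}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\SSYT}{\operatorname{SSYT}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\bbk}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P_\ell^+}
\numberwithin{equation}{section}

\title{Quantum Band Matrices and Quantum Grothendieck Rings in Type A}
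\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J.-R.~Li recently proved that the quantum Grothendieck ring of the
Hernandez--Leclerc category $\mathcal C_\ell$ in type $A$ is a central
quotient of a twisted quantum Grassmannian, and that the dual canonical
basis is sent to the $(q,t)$-characters of simple modules.
We give a short proof of this theorem.
The fundamental $(q,t)$-characters are, up to a twist, the entries of a
product of bidiagonal quantum matrices. Sending each quantum Pl\"ucker
coordinate to the complementary maximal minor of this product defines a
homomorphism whose values on the dual canonical basis can be read off
from ordered monomials. The centrality of the consecutive minors, their
products with dual canonical basis elements, and the kernel of the
homomorphism are then formal consequences. The proof needs no
presentation of either algebra, no quiver Hecke algebras, and no
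multiplicativity theorem for dual canonical bases.
\end{abstract}

\subjclass[2020]{Primary 17B37; Secondary 14M15, 16T20.}
\keywords{Quantum Grassmannians, quantum Grothendieck rings, band matrices,
dual canonical bases, $(q,t)$-characters, planar networks}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In type $A$, the Grothendieck ring of the category $\mathcal C_\ell$ of
Hernandez and Leclerc is a quotient of the homogeneous coordinate ring of
a Grassmannian~\cite[Section~13]{HL10}. Chang, Duan, Fraser, and
Li~\cite{CDFL20} used this quotient to label the simple modules by
tableaux. Li~\cite{Li26} has now quantized the correspondence and shown
that it respects canonical bases. In this paper, we give a simpler proof
of Li's theorem by arranging the fundamental $(q,t)$-characters into a
quantum band matrix.

\subsection{The classical correspondence}

Fix $k\geq2$ and $\ell\geq0$, and put $m=\ell+1$, $n=k+m$, and $s=m+1$.
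We use the notation $[a,b]=\{a,\ldots,b\}$, $[n]=[1,n]$, and
$\N=\Z_{\geq0}$. Let $\cP$ be the free commutative monoid on the variables
\[
 Y_{i,i-2b},\qquad 1\leq i<k,\quad 1\leq b\leq m.
\]
Its elements $M$ are the highest monomials of the simple
$U_q(\widehat{\mathfrak{sl}_k})$-modules $L(M)$ in $\mathcal C_\ell$,
where $q$ is not a root of unity.

Write $\SSYT(r,[n])$ for the set of rectangular semistandard tableaux
with $r$ rows and entries in $[n]$, the empty one included. Columns are
identified with subsets of $[n]$. To a column $J=\{a_1<\cdots<a_k\}$, and
to a tableau $T\in\SSYT(k,[n])$ with columns $T_1,\ldots,T_w$, one attaches
\begin{equation}\label{eq:MT}
 M_J=\prod_{r=1}^{k-1}\ \prod_{a_r<a<a_{r+1}}Y_{k-r,k+r-2a},
 \qquad M_T=M_{T_1}\cdots M_{T_w}\in\cP.
\end{equation}
The \emph{trivial} and \emph{fundamental} columns are
\[
 C_a=[a,a+k-1]\quad(1\leq a\leq s),\qquad
 I_{b,i}=[b,b+k]\setminus\{b+k-i\}\quad(1\leq b\leq m,\ 1\leq i<k).
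\]
They satisfy $M_{C_a}=1$ and $M_{I_{b,i}}=Y_{i,i-2b}$. The tableau
$S\cup T$ is formed by merging corresponding rows of $S$ and $T$, and a
tableau is \emph{reduced} if it is not of the form $S\cup C_a$.
The fundamental columns increase componentwise as $(b,i)$ increases
lexicographically. Hence each $M\in\cP$ equals $M_U$ for a unique tableau
$U=U(M)$ all of whose columns are fundamental.

The isomorphism of~\cite{HL10} identifies the complexified Grothendieck
ring of $\mathcal C_\ell$ with the quotient of $\mathbb C[\Gr(k,n)]$ in
which the Pl\"ucker coordinates of the trivial columns equal $1$.

\subsection{The quantum correspondence}

Let $\bbk=\mathbb Q(v^{1/2})$, and let $A_v=\cO_v(\Gr(k,n))$ be the
quantum Grassmannian over $\bbk$. We denote its Pl\"ucker coordinates by
$P_J$, its normalized standard monomials by $\widetilde P_T$, and its dual
canonical basis by $\{b_T\}$; see Section~\ref{sec:grassmannian}.
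Put $F_a=P_{C_a}$.

Let $\Lambda=\bigoplus_{a\in\Z}\Z e_a$, and write $e_J=\sum_{a\in J}e_a$.
The algebra $A_v$ is graded by \emph{content}, with $\deg P_J=e_J$.
Following~\cite{Li26}, define a skew-symmetric form on $\Lambda$ by
\[
 \Omega(e_a,e_b)=
 \begin{cases}\sgn(a-b),&k\mid(a-b),\\0,&\text{otherwise},\end{cases}
\]
and let $A_v^\Omega$ be the space $A_v$ with the product
$f\star g=v^{\Omega(\deg f,\deg g)/2}fg$ of homogeneous elements.

Let $K$ be the quantum Grothendieck ring $K_t(\mathcal C_\ell)$ with
scalars extended to $\bbk$ by $t^{1/2}\mapsto v^{1/2}$. We do not
distinguish between $t$ and $v$. The ring $K$ has a standard basis
$\{\cE(M)\}$ and a canonical basis of $(q,t)$-characters
$L_t(M)=\chi_{q,t}(L(M))$, both indexed by $\cP$; see
Section~\ref{sec:grothendieck}.

Finally, let $\chi:\Z^n\to\Z$ be an additive map, and let $\chi(T)$ be
its value on the content of $T$. The choice in~\cite{Li26} is
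$\chi(e_a)=\delta_{a,n}-\delta_{a,1}$. Put
\[
 B_\chi=A_v^\Omega/\langle F_a-t^{\chi(C_a)/2}:1\leq a\leq s\rangle,
\]
with quotient map $\pi_\chi$.

\begin{mainresult}[Li {\cite[Theorem~5.4]{Li26}}]\label{thm:A}
The elements $F_1,\ldots,F_s$ are central in $A_v^\Omega$, and the
following statements hold.
\begin{enumerate}
\item[(i)] There is a $\bbk$-algebra isomorphism $\Phi_\chi:B_\chi\to K$
such that
\[
 \Phi_\chi(\pi_\chi(b_T))=t^{\chi(T)/2}L_t(M_T)
 \qquad\text{for all }T\in\SSYT(k,[n]).
\]
In particular, $\Phi_\chi(\pi_\chi(P_J))=t^{\chi(J)/2}L_t(M_J)$ for every
column $J$.
\item[(ii)] The elements $\pi_\chi(b_T)$ with $T$ reduced form a basis of
$B_\chi$.
\item[(iii)] The elements $\pi_\chi(P_{I_{b,i}})$ generate $B_\chi$. Their
images $t^{\chi(I_{b,i})/2}L_t(Y_{i,i-2b})$ determine $\Phi_\chi$.
\item[(iv)] The rule $f\mapsto t^{-\chi(\deg f)}\overline f$ induces a bar
involution of $B_\chi$, which corresponds under $\Phi_\chi$ to that of
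$K$. The basis $\{t^{-\chi(T)/2}\pi_\chi(b_T):T\text{ reduced}\}$ is bar
invariant and is mapped onto the canonical basis of $K$.
\item[(v)] For $M\in\cP$ and $U=U(M)$, we have
$\Phi_\chi(t^{-\chi(U)/2}\pi_\chi(\widetilde P_U))=\cE(M)$.
\end{enumerate}
\end{mainresult}

Li's proof studies $B_\chi$ and $K$ separately. A basis of $B_\chi$ comes
from the formula $F_a\star b_T=b_{T\cup C_a}$, which is deduced there from
Caldero's multiplicativity theorem~\cite{Cal03}. A comparison of partial
orders on tableaux and on monomials gives a second basis, and Goodearl's
relations for quantum minors~\cite{Goo06} give a presentation of $B_\chi$.
A presentation of $K$ is derived from exact sequences of modules over
quiver Hecke algebras~\cite{KKK18} and from the associated realization of
$K_t$ in~\cite{Fuj24}. The two presentations are then seen to agree.

\subsection{Quantum band matrices}

We replace these steps by the construction of one homomorphism
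\[
 \varphi:\ A_v^\Omega\xrightarrow{\ \iota\ }\cO^\Theta
 \xrightarrow{\ \psi\ }K.
\]
Here $\cO$ is the opposite of the algebra of quantum $m\times n$ matrices,
and $\Theta$ is a twist. The map $\iota$ sends $P_J$ to the maximal minor
on the complementary columns. The map $\psi$ sends the generic matrix to
the band matrix whose $b$th row is
\[
 \bigl(\underbrace{0,\ldots,0}_{b-1},\ 1,\
 L_t(Y_{k-1,k-1-2b}),\ \ldots,\ L_t(Y_{1,1-2b}),\ 1,\
 \underbrace{0,\ldots,0}_{m-b}\bigr).
\]
It exists because this matrix factors into $k$ bidiagonal ones.

The advantage of $m\times n$ matrices is that every normalized ordered
monomial in their entries goes to an element $\cE(M)$ or to zero. The
equality $\varphi(b_T)=L_t(M_T)$ therefore follows from the defining
property of $L_t(M_T)$. It shows that $\varphi$ is injective on each
homogeneous component, so homogeneous identities in $A_v^\Omega$ can be
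checked in $K$. This gives the centrality of $F_a$ and the formula for
$F_a\star b_T$ at once.

We quote only the comultiplication and antipode of quantum matrices,
Brundan's description of the dual canonical basis
(Theorem~\ref{thm:brundan}), and the basic description of the
$(q,t)$-characters (Theorem~\ref{thm:qt}). The last two also serve
in~\cite{Li26} to set up the bases in the statement. No result
of~\cite{Li26} is used.

Several ingredients have precedents. Classically, the passage from
$\Gr(k,n)$ to $(n-k)\times n$ band matrices was studied by
Fraser~\cite[Appendix]{Fra16}. The duality behind $\iota$ is known for
quantum Grassmannians~\cite[Proposition~3.4]{LL23}. The closest relative
of $\psi$ is the construction of Kang, Kashiwara, and Kim~\cite{KKK18},
see also~\cite[Section~5]{Fuj24}, in which, after a twist, segments longer
than $k$ are killed and segments of length $k$ become the unit. Our
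construction of $\psi$ instead combines the path models of quantum
matrices~\cite{Cas14,DK17,ZZZ22} with those of $q$-characters~\cite{MY12}.
At $t=1$, the bidiagonal factorization is the familiar $q$-difference
Miura transformation; see~\cite{FR99}.

\subsection{Organization of the paper}

Section~\ref{sec:grassmannian} constructs $\iota$.
Section~\ref{sec:grothendieck} recalls the bases of $K$ and computes the
commutation form of its quantum torus. Section~\ref{sec:band} constructs
$\psi$. In Section~\ref{sec:main}, we prove Theorem~\ref{thm:A} and work
out the case of $\Gr(3,6)$.

\section{The quantum Grassmannian and complementary minors}
\label{sec:grassmannian}

In this section, we recall the bases of the quantum Grassmannian and
express them through ordered monomials in an $m\times n$ quantum matrix.

\subsection{Quantum matrices and twists}

The $\bbk$-algebra $\cO_v(M_{r,n})$ has generators $X_{b,j}$, where
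$(b,j)\in[r]\times[n]$. Its relations are, for $b<b'$ and $j<j'$,
\begin{equation}\label{eq:FRT}
\begin{gathered}
 X_{b,j}X_{b,j'}=vX_{b,j'}X_{b,j},\qquad
 X_{b,j}X_{b',j}=vX_{b',j}X_{b,j},\qquad
 X_{b,j'}X_{b',j}=X_{b',j}X_{b,j'},\\
 X_{b,j}X_{b',j'}-X_{b',j'}X_{b,j}=(v-v^{-1})X_{b,j'}X_{b',j}.
\end{gathered}
\end{equation}
Its bar involution fixes the generators, inverts $v^{1/2}$, and reverses
products. The maximal minors
\[
 P_J=\sum_{\sigma\in\mathfrak S_r}(-v)^{\operatorname{inv}(\sigma)}
 X_{1,j_{\sigma(1)}}\cdots X_{r,j_{\sigma(r)}},
 \qquad J=\{j_1<\cdots<j_r\},
\]
are bar invariant and generate $\cO_v(\Gr(r,n))$. We need two standard
facts. A superscript $c$ denotes the complement in $[n]$.
\begin{enumerate}
\item[(M1)] If two matrices satisfy~\eqref{eq:FRT}, and the entries of the
first commute with those of the second, then their product
satisfies~\eqref{eq:FRT}. This is the comultiplication~\cite{PW91}.
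\item[(M2)] The quantum determinant $\det_v$ is central in
$\cO_v(M_{n,n})$. The antipode composed with transposition is an
anti-automorphism of $\cO_v(M_{n,n})[\det_v^{-1}]$. It sends the quantum
minor $[I|J]$ to $(-v)^{\Sigma J-\Sigma I}[I^c|J^c]\det_v^{-1}$, where
$\Sigma I$ is the sum of the elements of $I$;
see~\cite[Lemma~4.1]{KLR04} and~\cite[Theorem~3.2]{KL95}.
\end{enumerate}

If an algebra $R$ is graded by a lattice with a skew-symmetric integral
form $\Theta$, we write $R^\Theta$ for $R$ with the product
$f\star g=v^{\Theta(\deg f,\deg g)/2}fg$. By skew-symmetry, a bar
involution of $R$ preserving the degree also reverses $\star$.

\subsection{Standard monomials and the dual canonical basis}

For $S\in\SSYT(r,[n])$ with columns $S_1,\ldots,S_w$, put
\[
 \widetilde P_S=v^{-\beta(S)/2}P_{S_1}\cdots P_{S_w},\qquad
 \beta(S)=\sum_{a<a'}|S_a\setminus S_{a'}|.
\]
For $h\in\N^{r\times n}$ with row sums $\mu_b$ and column sums $\nu_j$, put
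\[
 X^h=v^{-\beta(h)/2}\prod_{b=r}^{1}\ \prod_{j=1}^nX_{b,j}^{h_{b,j}},
 \qquad \beta(h)=\sum_b\binom{\mu_b}2-\sum_j\binom{\nu_j}2.
\]
Thus the rows are taken in decreasing order. Let $h(S)_{b,j}$ be the
number of entries $j$ in row $b$ of $S$. Then $\beta(h(S))=\beta(S)$.

\begin{theorem}[{\cite[Theorems~16 and~26]{Bru06}}]\label{thm:brundan}
Let $1\leq r\leq n$ and $S\in\SSYT(r,[n])$.
\begin{enumerate}
\item[(a)] There is a unique bar-invariant element
$b_S\in\widetilde P_S+\sum_{S'}v^{-1}\Z[v^{-1}]\widetilde P_{S'}$, where
$S'$ runs over the tableaux with the same content as $S$. These elements
form a basis of $\cO_v(\Gr(r,n))$.
\item[(b)] We have
$\widetilde P_S\in X^{h(S)}+\sum_hv^{-1}\Z[v^{-1}]X^h$.
\end{enumerate}
\end{theorem}

In~\cite{Bru06}, the dual canonical basis of $\cO_v(M_{r,n})$ is defined
from the ordered monomials, and the standard monomials are expanded in
that basis. Both transitions are unitriangular with off-diagonal entries
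in $v^{-1}\Z[v^{-1}]$, and (b) is their composite. The factor
$v^{-\beta/2}$ depends only on the row and column sums, and converts
Brundan's bar involution into ours~\cite[Remark~17]{Bru06}.
For $r=k$, part (a) defines the elements $b_T$ of
Theorem~\ref{thm:A}. Note that $b_J=P_J$ for a single column $J$.

\subsection{The complementary matrix algebra}

Let $\cO$ be the opposite algebra of $\cO_v(M_{m,n})$. We write $x_{b,j}$,
$x^h$, and $\Delta_H$ for $X_{b,j}$, $X^h$, and the maximal minor $P_H$
when they are regarded as elements of $\cO$.
For positions $u=(b,j)$ and $u'=(b',j')$ in $\Z^2$, put
\[
 \kappa(u,u')=\delta_{b,b'}\sgn(j-j')+\delta_{j,j'}\sgn(b-b'),
\]
and write $u\prec u'$ if $b<b'$ and $j<j'$. The relations of $\cO$ are
\begin{equation}\label{eq:op}
\begin{aligned}
 x_ux_{u'}&=v^{\kappa(u,u')}x_{u'}x_u
 &&\text{if $u\not\prec u'$ and $u'\not\prec u$},\\
 x_{u'}x_u-x_ux_{u'}&=(v-v^{-1})x_{b,j'}x_{b',j}
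 &&\text{if $u\prec u'$}.
\end{aligned}
\end{equation}
Passing to opposite algebras shows that (M1) holds for~\eqref{eq:op} as
well.

Call a word $u_1\cdots u_d$ in the positions \emph{admissible} if
$u_{a'}\not\prec u_a$ whenever $a<a'$. For example, a word is admissible
if $b$ weakly increases along it, or if $b+j$ does.

\begin{lemma}\label{lem:order}
If each position $u$ occurs $h_u$ times in an admissible word
$u_1\cdots u_d$, then
\[
 x^h=v^{-\frac12\sum_{a<a'}\kappa(u_a,u_{a'})}x_{u_1}\cdots x_{u_d}.
\]
\end{lemma}

\begin{proof}
In $\cO$, the product defining $x^h$ lists the rows in increasing order,
each from right to left. For this word, a pair of distinct positions
contributes $1$ to the sum if they share a row, and $-1$ if they share a
column. The sum is therefore $\beta(h)$, as required. Any two admissible
orderings are linear extensions of $\prec$, so they are connected by
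exchanges of adjacent incomparable letters. By~\eqref{eq:op}, such an
exchange does not change the right-hand side.
\end{proof}

Grade $\cO$ by $\Lambda\oplus\Lambda$, with $\deg x_{b,j}=(e_b,e_j)$.
Using the scalar product for which the $e_a$ are orthonormal, define the
skew-symmetric form
\begin{equation}\label{eq:Theta}
 \Theta\bigl((\mu,\nu),(\mu',\nu')\bigr)
 =\Omega(\mu-\nu,\mu'-\nu')+\nu\cdot\mu'-\mu\cdot\nu'.
\end{equation}
For $u,u'\in\Z^2$, we abbreviate
$\Theta((e_b,e_j),(e_{b'},e_{j'}))$ to $\Theta(u,u')$.

For columns of equal size, $J\leq J'$ componentwise if and only if
$|J\cap[a]|\geq|J'\cap[a]|$ for all $a$. Complementation thus reverses
this order. If $T\in\SSYT(k,[n])$ has columns $T_1,\ldots,T_w$, then
$T_w^c,\ldots,T_1^c$ are the columns of a tableau $T^c\in\SSYT(m,[n])$.

\begin{proposition}\label{prop:iota}
There is an algebra homomorphism $\iota:A_v^\Omega\to\cO^\Theta$ with
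$\iota(P_J)=\Delta_{J^c}$. It commutes with the bar involutions, and for
every $T\in\SSYT(k,[n])$,
\begin{equation}\label{eq:iota-lattice}
 \iota(\widetilde P_T)\in x^{h(T^c)}+\sum_hv^{-1}\Z[v^{-1}]x^h.
\end{equation}
\end{proposition}

\begin{proof}
Realize $\cO_v(M_{k,n})$ on the first $k$ rows of $\cO_v(M_{n,n})$ and
$\cO_v(M_{m,n})$ on the last $m$ rows. Apply (M2) to a relation among the
$P_J$ that is homogeneous for the content. All terms acquire the same
scalar and the same power of $\det_v$. Cancelling these gives the same
relation among the $\Delta_{J^c}$ in $\cO$. Hence $P_J\mapsto\Delta_{J^c}$
defines a homomorphism $\iota:A_v\to\cO$. It commutes with the bar
involutions because the minors are bar invariant.

We next compare the twists. The degree $(\mu,\nu)=(e_{[m]},e_{J^c})$ of
$\Delta_{J^c}$ satisfies $\mu-\nu=e_J-e_C$, where $C=[m+1,n]$.
Put $d(J)=|J\cap[m]|$. Since $C$ meets each residue class modulo $k$
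once, we have $\Omega(e_C,e_J)=d(J)$. Therefore
\[
 \Theta(\deg\Delta_{J^c},\deg\Delta_{J'^c})
 =\bigl(\Omega(e_J,e_{J'})+d(J)-d(J')\bigr)+(m-d(J))-(m-d(J'))
 =\Omega(e_J,e_{J'}).
\]
By bilinearity, $\iota$ is also a homomorphism of the twisted algebras.

Finally, $\beta(T^c)=\beta(T)$, and the order of the columns is reversed
both in $T^c$ and in the product of $\cO$. Thus $\iota(\widetilde P_T)$ is
the element $\widetilde P_{T^c}$ of $\cO_v(\Gr(m,n))$, and
\eqref{eq:iota-lattice} is Theorem~\ref{thm:brundan}(b) for $r=m$.
\end{proof}

\section{The quantum Grothendieck ring and the band}
\label{sec:grothendieck}

We recall the two bases of $K$. We then index the variables $Y_{i,p}$ by
the positions in a band, and describe the commutation form and the
monomials $M_T$ in these terms.

\subsection{The quantum torus and the two bases}

Let $C(z)$ be the quantum Cartan matrix of type $A_{k-1}$, with
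$z+z^{-1}$ on the diagonal and $-1$ next to it. Its inverse is symmetric,
and
\begin{equation}\label{eq:cartan}
 (z-z^{-1})C(z)^{-1}_{ii'}
 =\frac{(z^{i'}-z^{-i'})(z^{k-i}-z^{i-k})}{z^k-z^{-k}}
 \qquad(i'\leq i).
\end{equation}
Let $N_{ii'}(d)$ be the coefficient of $z^d$ in the expansion of
$(z-z^{-1})C(z)^{-1}_{ii'}$ at $z=0$. Define a skew-symmetric bilinear
form on the Laurent monomials in the $Y_{i,p}$ by
\[
 \cN(Y_{i,p},Y_{i',p'})=N_{ii'}(p-p')-N_{ii'}(p'-p).
\]
This form is denoted by $J$ in~\cite{Li26}. The quantum torus
$\mathcal Y$ has the Laurent monomials as a $\bbk$-basis, with product
$M*M'=t^{\cN(M,M')/2}MM'$. Its bar involution fixes the monomials,
inverts $t^{1/2}$, and reverses products.

We put $Y_{0,p}=Y_{k,p}=1$. The fundamental $(q,t)$-characters are the
bar-invariant elements
\begin{equation}\label{eq:fundamental}
 L_t(Y_{i,p})=\sum_{1\leq a_1<\cdots<a_i\leq k}\ \prod_{l=1}^i
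 Y_{a_l,\,p+i+a_l-2l}\,Y_{a_l-1,\,p+i+a_l-2l+1}^{-1},
\end{equation}
where the products are commutative~\cite[Proposition~4.6]{Nak03}.
The ring $K$ is the subalgebra of $\mathcal Y$ generated by those with
$Y_{i,p}\in\cP$. Write $M\in\cP$ as a product $y_1\cdots y_d$ of variables
$Y_{i,p}$ along which $p$ weakly decreases, and set
\begin{equation}\label{eq:E}
 \cE(M)=t^{-\frac12\sum_{a<a'}\cN(y_a,y_{a'})}L_t(y_1)*\cdots*L_t(y_d).
\end{equation}

\begin{theorem}[{\cite{Nak04,Her04}; see~\cite[Theorem~3.7 and
Proposition~5.7]{FHOO22}}]\label{thm:qt}
The elements $\cE(M)$, $M\in\cP$, form a basis of $K$. The
$(q,t)$-character $L_t(M)$ is bar invariant, and
\[
 L_t(M)\in\cE(M)+\sum_{M'<M}t^{-1}\Z[t^{-1}]\cE(M').
\]
The sum is over the finitely many $M'\in\cP$ below $M$ in the usual
partial order on monomials.
\end{theorem}

The formulation in~\cite{FHOO22} uses increasing $p$ and $t\Z[t]$, and
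differs from this one by the bar involution.
Put $\cL=\bigoplus_{M\in\cP}\Z[t^{-1}]\cE(M)$. By unitriangularity, the
$L_t(M)$ form a $\Z[t^{-1}]$-basis of $\cL$, so $t^{-1}\cL$ has no nonzero
bar-invariant element. Consequently,
\begin{equation}\label{eq:unique}
 \text{$L_t(M)$ is the only bar-invariant element of $\cE(M)+t^{-1}\cL$.}
\end{equation}

\subsection{The commutation form on the band}

The \emph{level} of a position $u=(b,j)$ is $j-b$. Put
\[
 D=\{(b,j)\in\Z^2:0\leq j-b\leq k\},\qquad
 y_{b,j}=Y_{b+k-j,\,k-b-j}\quad\text{for }(b,j)\in D.
\]
Thus $y_u=1$ at levels $0$ and $k$. At level $k-i$, we have
$y_{b,j}=Y_{i,i-2b}$. The rows $1,\ldots,m$ of $D$ lie in $[m]\times[n]$
and carry exactly the generators of $\cP$. For $h\in\N^{m\times n}$
supported on $D$, write $y^h=\prod_uy_u^{h_u}\in\cP$.

The next lemma is the computation that explains the twist. Related
formulas appear in~\cite[Example~3.7]{Fuj24}
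and~\cite[Proposition~5.1]{Li26}.

\begin{lemma}\label{lem:form}
For all $u,u'\in D$, we have
$\cN(y_u,y_{u'})=\kappa(u,u')+\Theta(u,u')$.
\end{lemma}

\begin{proof}
Let $u=(b,j)$ and $u'=(b',j')$ have levels $r$ and $r'$. Both sides are
skew-symmetric, so we may assume $r\leq r'$. Then
$\kappa(u,u')=\delta_{j,j'}-\delta_{b,b'}$. For $i=k-r$ and $i'=k-r'$, the
right-hand side of~\eqref{eq:cartan} is
\[
 \frac{z^{r'+r}-z^{r'-r}+z^{2k-r'-r}-z^{2k-r'+r}}{1-z^{2k}}.
\]
Let $N(d)$ be its coefficient of $z^d$. Then
$\cN(y_u,y_{u'})=N(d)-N(-d)$ for $d=b'+j'-b-j$. This remains true when
$r=0$ or $r'=k$, since the fraction is then zero. If $\theta$ denotes the
indicator function of $k\N$, expanding the fraction gives
\[
\begin{aligned}
 N(d)&=\theta(b'-j)-\theta(b'-b)+\theta(j'-b-k)-\theta(j'-j-k),\\
 N(-d)&=\theta(b-j')-\theta(j-j')+\theta(j-b'-k)-\theta(b-b'-k).
\end{aligned}
\]
Now $\theta(a-a')-\theta(a'-a-k)=\Omega(e_a,e_{a'})+\delta_{a,a'}$ for all
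integers $a,a'$. Applying this to the pairs $(b',j)$, $(j,j')$, $(b',b)$,
and $(b,j')$, we obtain
\[
 N(d)-N(-d)=\Omega(e_b-e_j,e_{b'}-e_{j'})+\delta_{j,b'}-\delta_{b,j'}
 +\delta_{j,j'}-\delta_{b,b'}.
\]
By~\eqref{eq:Theta}, this equals $\Theta(u,u')+\kappa(u,u')$.
\end{proof}

\subsection{Tableaux and dominant monomials}

Part (b) of the following lemma is known from~\cite[Section~3]{CDFL20}.
We include a proof for completeness.

\begin{lemma}\label{lem:tableaux}
Let $T\in\SSYT(k,[n])$.
\begin{enumerate}
\item[(a)] The array $h(T^c)$ is supported on $D$, and $y^{h(T^c)}=M_T$.
\item[(b)] Each $M\in\cP$ equals $M_R$ for exactly one reduced tableau
$R$. The tableaux with monomial $M$ are those obtained from $R$ by
adjoining trivial columns.
\item[(c)] The tableau $T$ is determined by $M_T$ and its content.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to prove (a) for one column $J=\{a_1<\cdots<a_k\}$. Let $j$ be
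the $b$th smallest element of $J^c$. Then $r=j-b$ is the number of
elements of $J$ below $j$. Hence $(b,j)\in D$ and
$y_{b,j}=Y_{k-r,k+r-2j}$. This equals $1$ if $r\in\{0,k\}$, and otherwise
it is the factor of~\eqref{eq:MT} with $a=j$.

For (b), note that the entries in row $r$ of $T$ lie in $[r,r+m]$. For
$1\leq a\leq s$, let $g_{r,a}$ be the multiplicity of $r+a-1$ in row $r$,
and put
\[
 p_{r,b}=\sum_{a\leq b}(g_{r,a}-g_{r+1,a})
 \qquad(1\leq r<k,\ 1\leq b\leq s).
\]
An array $g\in\N^{k\times s}$ comes from a tableau exactly when all
$p_{r,s}=0$, which says that the rows have equal length, and all
$p_{r,b}\geq0$, which says that the columns increase strictly.
By~\eqref{eq:MT}, the exponent of $Y_{k-r,k-r-2b}$ in $M_T$ is $p_{r,b}$
for $b\leq m$. Thus $M$ prescribes all the differences
$g_{r,a}-g_{r+1,a}$, and the tableaux with monomial $M$ correspond to the
nonnegative arrays with these differences. Exactly one such array has
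$\min_rg_{r,a}=0$ for every $a$. Since adjoining $C_a$ adds $1$ to each of
$g_{1,a},\ldots,g_{k,a}$, this proves (b).

Part (c) follows from (b), because the contents $e_{C_1},\ldots,e_{C_s}$
are linearly independent.
\end{proof}

\section{Fundamental characters as a quantum band matrix}
\label{sec:band}

In this section, we construct $\psi$. We first write the fundamental
characters as sums over paths in $D$. We then show that these paths
quasi-commute as they do in a product of bidiagonal quantum matrices.

\subsection{Paths in the band}

Make $D$ into a directed graph with \emph{east} edges
$(b,j)\to(b,j+1)$ and \emph{north} edges $(b,j)\to(b-1,j)$. Every edge
raises the level by one. For $(b,j)\in\Z^2$, a \emph{path of type $(b,j)$}
is a directed path from the source $(b,b)$ to the sink $(j-k,j)$. It has
$j-b$ east edges and $b+k-j$ north edges, so such paths exist exactly when
$(b,j)\in D$. For $u\in D$, the \emph{hook} $H_u$ is the path of type $u$
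that runs east to the vertex $u$ and then north.

Let $E$ be the free abelian group on the edges, and identify a path with
the sum of its edges. We equip $E$ with the following data.
\begin{itemize}
\item A homomorphism $\wt$ to the group of Laurent monomials. An east edge
has weight $1$, and a north edge $u\to u'$ has weight $y_u/y_{u'}$.
\item A homomorphism $\deg:E\to\Lambda\oplus\Lambda$. An edge leaving the
source $(b,b)$ has degree $(e_b,0)$, an edge entering the sink $(j-k,j)$
has degree $(0,e_j)$, and other edges have degree $0$.
\item A skew-symmetric form $\omega$. We put
$\omega(f,f')=-\omega(f',f)=1$ if $f$ is an east edge and $f'$ a north
edge with the same tail, or if $f$ is a north edge and $f'$ an east edge
with the same head. All other pairs of edges give $0$.
\end{itemize}
A path of type $(b,j)$ has degree $(e_b,e_j)$, and $\wt(H_u)=y_u$ by
telescoping.

Put $G_u=L_t(y_u)$ for $u\in D$, and $G_u=0$ for $u\notin D$. Then
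\begin{equation}\label{eq:paths}
 G_u=\sum_{\gamma\text{ of type }u}\wt(\gamma).
\end{equation}
At levels $0$ and $k$, the hook is the only path and both sides equal $1$.
Otherwise, let $y_u=Y_{i,p}$ with $p=i-2b$. A path of type $u$ is
determined by the levels $k-a_1>\cdots>k-a_i$ of the tails of its north
edges, listed from last to first. The $l$th of these tails lies in row
$b-i+l$, so the weight of that edge is the $l$th factor
in~\eqref{eq:fundamental}. This proves~\eqref{eq:paths}.

\begin{lemma}\label{lem:paths}
Let $\Gamma\subseteq E$ be the subgroup generated by the hooks. Then every
path from a source to a sink lies in $\Gamma$, and
\begin{equation}\label{eq:three-forms}
 \cN(\wt\gamma,\wt\gamma')
 =\omega(\gamma,\gamma')+\Theta(\deg\gamma,\deg\gamma')
 \qquad(\gamma,\gamma'\in\Gamma).
\end{equation}
\end{lemma}

\begin{proof}
Let $R_u$ be the horizontal part of $H_u$. An east edge $u\to u'$ equals
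$R_{u'}-R_u$, and a north edge $u\to u'$ equals
$(R_{u'}-R_u)+(H_u-H_{u'})$. Modulo $\Gamma$, the edges of a path
therefore telescope. Since $R_u=0$ at a source and $R_u=H_u$ at a sink,
the path lies in $\Gamma$.

Both sides of~\eqref{eq:three-forms} are bilinear. By
Lemma~\ref{lem:form}, it is thus enough to show that
$\omega(H_u,H_{u'})=\kappa(u,u')$ for distinct $u=(b,j)$ and $u'=(b',j')$
in $D$. Only common vertices of the hooks contribute. Up to exchanging $u$
and $u'$, there are three cases.

If $b=b'$ and $j>j'$, the hooks coincide up to $u'$ and do not meet again.
At $u'$, the hook $H_u$ leaves to the east and $H_{u'}$ to the north, so
the value is $1$.

If $j=j'$ and $b>b'$, the hooks first meet at $u'$ and coincide from there
on. The hook $H_u$ arrives by a north edge and $H_{u'}$ by an east edge,
so the value is again $1$.

If $b<b'$ and $j\ne j'$, the only possible common vertex is $(b,j')$, and
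it occurs only if $j'<j$. Its level then lies strictly between those of
$u'$ and $u$, so it is neither a source nor a sink. The hook $H_u$ passes
straight through it eastward, and $H_{u'}$ passes straight through it
northward. The outgoing edges contribute $1$ and the incoming edges
contribute $-1$, so the value is $0$.
\end{proof}

\subsection{The band homomorphism}

\begin{proposition}\label{prop:psi}
There is an algebra homomorphism $\psi:\cO^\Theta\to K$ with
$\psi(x_u)=G_u$. It commutes with the bar involutions, and
\begin{equation}\label{eq:psi-monomials}
 \psi(x^h)=
 \begin{cases}
 \cE(y^h),&\text{if $h$ is supported on $D$},\\
 0,&\text{otherwise}.
 \end{cases}
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal T$ be the quantum torus with $\bbk$-basis $Z^\gamma$,
$\gamma\in E$, and product
$Z^\gamma Z^{\gamma'}=v^{\omega(\gamma,\gamma')/2}Z^{\gamma+\gamma'}$.
Label the vertices of each level by their column index $j$. For
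$1\leq d\leq k$, let $W_d$ be the $(m+d-1)\times(m+d)$ matrix whose
$(j,j')$ entry is $Z^f$ if an edge $f$ leads from vertex $j$ of level
$d-1$ to vertex $j'$ of level $d$, and is zero otherwise. This matrix is
bidiagonal, with north edges at $(j,j)$ and east edges at $(j,j+1)$.

Each $W_d$ satisfies~\eqref{eq:op}. Indeed, two of its edges lie in one
row when they share a tail, and in one column when they share a head.
Thus $\omega$ agrees with $\kappa$ on the positions of its nonzero
entries. Moreover, the right-hand side of the second relation
in~\eqref{eq:op} vanishes for any bidiagonal matrix.

Entries of different $W_d$ commute. By (M1), the $m\times n$ matrix
$W_1\cdots W_k$ satisfies~\eqref{eq:op}. We obtain a homomorphism
\[
 \cO\longrightarrow\mathcal T,\qquad
 x_u\longmapsto\sum_{\gamma\text{ of type }u}Z^\gamma.
\]
It preserves degrees, so it is also a homomorphism
$\cO^\Theta\to\mathcal T^\Theta$. By Lemma~\ref{lem:paths}, its image lies
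in the subalgebra of $\mathcal T^\Theta$ spanned by the $Z^\gamma$ with
$\gamma\in\Gamma$, and $Z^\gamma\mapsto\wt(\gamma)$ is a homomorphism from
this subalgebra to $\mathcal Y$. Let $\psi$ be the composite.
By~\eqref{eq:paths}, we have $\psi(x_u)=G_u$. These elements lie in $K$
and are bar invariant, so $\psi$ takes values in $K$ and commutes with the
bar involutions.

To prove~\eqref{eq:psi-monomials}, list the positions of $h$ as a word
$u_1\cdots u_d$ along which $b+j$ weakly increases. By
Lemma~\ref{lem:order} and the definition of $\star$,
\[
 \psi(x^h)=v^{-\frac12\sum_{a<a'}(\kappa+\Theta)(u_a,u_{a'})}
 G_{u_1}*\cdots*G_{u_d}.
\]
This is zero if some $u_a\notin D$. Otherwise, Lemma~\ref{lem:form}
replaces $(\kappa+\Theta)(u_a,u_{a'})$ by $\cN(y_{u_a},y_{u_{a'}})$, and
the positions with $y_u=G_u=1$ may be deleted. The spectral parameter
$k-b-j$ weakly decreases along the word, so what remains is the
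product~\eqref{eq:E} for $M=y^h$.
\end{proof}

\section{The main isomorphism}
\label{sec:main}

We first determine the image of the dual canonical basis in $K$, before
taking any quotient. We then deduce Theorem~\ref{thm:A} and illustrate the
construction for $\Gr(3,6)$.

\subsection{The image of the dual canonical basis}

\begin{theorem}\label{thm:phi}
The homomorphism $\varphi=\psi\circ\iota:A_v^\Omega\to K$ commutes with
the bar involutions. For every $T\in\SSYT(k,[n])$, it satisfies
\[
 \varphi(\widetilde P_T)\in\cE(M_T)+t^{-1}\cL,\qquad
 \varphi(b_T)=L_t(M_T).
\]
\end{theorem}

\begin{proof}
Both $\iota$ and $\psi$ commute with the bar involutions. Apply $\psi$
to~\eqref{eq:iota-lattice}. By~\eqref{eq:psi-monomials}, every $x^h$ is
sent into $\cL$, and $x^{h(T^c)}$ is sent to $\cE(M_T)$ by
Lemma~\ref{lem:tableaux}(a). This gives the first formula.
Theorem~\ref{thm:brundan}(a) now shows that $\varphi(b_T)$ is a
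bar-invariant element of $\cE(M_T)+t^{-1}\cL$. It equals $L_t(M_T)$
by~\eqref{eq:unique}.
\end{proof}

\begin{corollary}\label{cor:frozen}
For $1\leq a\leq s$ and $T\in\SSYT(k,[n])$, we have
$F_a\star b_T=b_{T\cup C_a}=b_T\star F_a$. In particular, $F_a$ is central
in $A_v^\Omega$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:phi} and Lemma~\ref{lem:tableaux}(c), the elements
$b_S$ of a fixed content are sent to distinct elements of the canonical
basis of $K$. Hence $\varphi$ is injective on each homogeneous component.
The three elements in the statement have the same content. Since
$\varphi(F_a)=L_t(1)=1$ and $M_{T\cup C_a}=M_T$, they also have the same
image $L_t(M_T)$.
\end{proof}

\subsection{The central quotient}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Centrality is part of Corollary~\ref{cor:frozen}. For homogeneous $f$, put
$\varphi_\chi(f)=t^{\chi(\deg f)/2}\varphi(f)$. As $\chi$ is additive,
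this defines an algebra homomorphism $A_v^\Omega\to K$. It sends $F_a$ to
$t^{\chi(C_a)/2}$ and so induces $\Phi_\chi:B_\chi\to K$. The formulas in
(i) hold by Theorem~\ref{thm:phi}.

By Corollary~\ref{cor:frozen} and Lemma~\ref{lem:tableaux}(b), the
elements $\pi_\chi(b_T)$ with $T$ reduced span $B_\chi$. By the same
lemma, their images run exactly once through the canonical basis of $K$,
up to nonzero scalars. They therefore form a basis, and $\Phi_\chi$ is an
isomorphism. This proves (i) and (ii). Part (iii) follows because the
fundamental characters generate $K$.

For homogeneous $f$, we have
\[
 \varphi_\chi\bigl(t^{-\chi(\deg f)}\overline f\bigr)
 =t^{-\chi(\deg f)/2}\,\overline{\varphi(f)}
 =\overline{\varphi_\chi(f)}.
\]
Thus the rule in (iv) preserves $\ker\varphi_\chi=\ker\pi_\chi$, and the
induced map on $B_\chi$ is the bar involution of $K$ transported by
$\Phi_\chi$. The remaining assertions of (iv) follow from (i) and (ii).

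For (v), we must show that $\varphi(\widetilde P_U)=\cE(M)$. Each column
$I_{b,i}$ of $U$ satisfies $\varphi(P_{I_{b,i}})=\psi(x_{b,b+k-i})$. These
positions, taken in the order of the columns, form an admissible word,
since $b$ weakly increases. By Lemma~\ref{lem:order}
and~\eqref{eq:psi-monomials}, we get
$\varphi(\widetilde P_U)=t^{c}\cE(M)$ for some $c\in\frac12\Z$. The first
formula of Theorem~\ref{thm:phi} forces $c=0$.
\end{proof}

\subsection{The band matrix for \texorpdfstring{$\Gr(3,6)$}{Gr(3,6)}}

Let $k=m=3$. The homomorphism $\psi$ sends the generic matrix to
\[
 \begin{pmatrix}
 1&L_t(Y_{2,0})&L_t(Y_{1,-1})&1&0&0\\
 0&1&L_t(Y_{2,-2})&L_t(Y_{1,-3})&1&0\\
 0&0&1&L_t(Y_{2,-4})&L_t(Y_{1,-5})&1
 \end{pmatrix}.
\]
The complements of the trivial columns are $456$, $156$, $126$, and $123$.
Each selects a submatrix with a single nonzero term in its determinant, a
product of entries $1$. This agrees with $\varphi(F_a)=1$.

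For $J=135$, the complementary minor is
\[
 \Delta_{246}=x_{1,2}x_{2,4}x_{3,6}-v^{-1}x_{1,4}x_{2,2}x_{3,6}+\cdots,
\]
where each omitted term has a factor outside the band. By
Theorem~\ref{thm:phi} and~\eqref{eq:psi-monomials},
\[
 L_t(Y_{2,0}Y_{1,-3})=\varphi(P_{135})=\cE(Y_{2,0}Y_{1,-3})-t^{-1}.
\]

Finally, apply $\psi$ to the relation
$x_{3,4}x_{1,3}-x_{1,3}x_{3,4}=(v-v^{-1})x_{1,4}x_{3,3}$. Since
$\Theta((1,3),(3,4))=2$ and $\Theta((1,4),(3,3))=0$, we find
\[
 t\,L_t(Y_{2,-4})*L_t(Y_{1,-1})-t^{-1}L_t(Y_{1,-1})*L_t(Y_{2,-4})
 =t-t^{-1}.
\]
This is one of the defining relations of $K_t(\mathcal C_2)$ listed
in~\cite[Section~5]{Li26}.

\end{document}
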